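\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Sharp separation for the nonlocal Cahn--Hilliard equation]
{The strict separation property for the nonlocal Cahn--Hilliard equation:
a necessary and sufficient condition and the optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nonlocal Cahn--Hilliard equation, singular potential, degenerate
mobility, strict separation property, isoperimetric inequality.}
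\subjclass[2020]{35B45, 35B65, 35K65, 35R09.}

\begin{abstract}
We study the nonlocal Cahn--Hilliard equation with convex potential $F$ and
continuous, possibly degenerate, mobility $M$ in bounded Lipschitz domains of
any dimension. We prove that the instantaneous strict separation property holds
for all domains, all kernels of locally bounded variation and all weak solutions
other than the pure phases if and only if $M(s)F''(s)/(M(s)+1-|s|)$ is
non-integrable at both $1$ and $-1$. For constant mobility this only means that
$F'$ is unbounded at $\pm1$, so the growth conditions of earlier works can be
dropped. The distance from the pure phases obeys an explicit lower bound, which
depends on the initial datum only through its mean and is optimal, up to the
constants in it, for every pair $(F,M)$. For the logarithmic potential and
constant mobility the optimal bound is linear in time near $t=0$.
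\end{abstract}
\maketitle

\section{Introduction}

The state of a binary mixture in a bounded domain $\Omega\subset\R^d$ is commonly
described by the difference $\phi\in[-1,1]$ of the two mass fractions, the values
$\pm1$ being the pure phases. Starting from a particle system, Giacomin and
Lebowitz \cite{GL} arrived at a model of phase separation in which the entropy of
mixing $F$ competes with a long range interaction $J$. With a mobility $M$ and no
flux through the boundary, it reads
\begin{equation}\label{CH}
\begin{cases}
\partial_t\phi=\operatorname{div}(M(\phi)\nabla\mu),\qquad
\mu=F'(\phi)-J*\phi&\text{in }\Omega\times(0,\infty),\\
M(\phi)\partial_{\mathbf n}\mu=0&\text{on }\partial\Omega\times(0,\infty),\\
\phi(0)=\phi_0&\text{in }\Omega,
\end{cases}
\end{equation}
where $(J*\phi)(x)=\int_\Omega J(x-y)\phi(y)\,dy$. The basic example is the
logarithmic potential
\begin{equation}\label{log}
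F(s)=\frac\theta2\big((1+s)\ln(1+s)+(1-s)\ln(1-s)\big),\qquad\theta>0.
\end{equation}
The equation may be singular or degenerate at $\pm1$. Its regularity theory
therefore rests on the \emph{instantaneous strict separation property}
\begin{equation}\label{SP}
\forall\,\tau>0\quad\exists\,\delta>0:\qquad
\|\phi(t)\|_{L^\infty(\Omega)}\le1-\delta\quad\text{for all }t\ge\tau .
\end{equation}

For $M\equiv1$ and $d=2$, property \eqref{SP} is due to Gal, Giorgini and
Grasselli \cite{GGG1,GGG2}. The case $d=3$ was settled by Poiatti \cite{P} for
smooth domains, even kernels in $W^{1,1}_{loc}$, and uniformly convex potentials
such that $F''$ is monotone near $\pm1$ and
\begin{equation}\label{old}
|F'(\pm(1-\delta))|\ge c|\ln\delta|,\qquad F''(\pm(1-\delta))\ge c/\delta
\qquad\text{for small }\delta>0.
\end{equation}
There the separation width depends on the whole trajectory. Giorgini \cite{Gio}
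made it uniform with respect to the data; the constants in his proof give a width
$\exp(-C\tau^{-1/2})$. Gal and Poiatti \cite{GP} relaxed the hypotheses on $F$,
in two dimensions to $|F'(\pm(1-\delta))|\ge c|\ln\delta|^\beta$ with
$\beta>1/2$. The recent paper \cite{MPG} treats Lipschitz domains, under this
condition if $d=2$ and under \eqref{old} if $d=3$. All these results prescribe a
rate of blow-up for the derivatives of $F$. For degenerate mobilities,
\eqref{SP} is known under structural conditions linking $M$ to $1/F''$, see
\cite{LP,FGG}, or to a power of it when $d=2$, see \cite{DG}.

In this paper we find the exact condition for \eqref{SP}. In every dimension,
the property holds for all domains, kernels and data which are not a pure phase
if and only if
\begin{equation}\label{S}
\int_0^1\frac{M(\pm s)F''(\pm s)}{M(\pm s)+1-s}\,ds=+\infty
\qquad\text{for both signs.}
\end{equation}
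If $M$ does not vanish, \eqref{S} just says that $F'(s)\to\pm\infty$ as
$s\to\pm1$, however slowly or irregularly. For instance,
$F'(s)=\operatorname{arsinh}(\operatorname{artanh}s)$, which has a doubly
logarithmic singularity, is admissible. The criterion follows from an explicit
lower bound for the distance from the pure phases (Theorem \ref{main}) and from
an example with a matching upper bound (Theorem \ref{sharp}). For \eqref{log}
and $M\equiv1$ we obtain
\[
\|\phi(t)\|_{L^\infty(\Omega)}\le1-c\min\{t,1\},
\]
and we show that the linear rate cannot be improved for any domain or kernel.

The proof uses neither an iteration scheme nor higher order estimates. We regard
the mean value $Y(s,t)$ of $(\phi(t)-s)^+$ as a function of the level $s$ and of
time. By the relative isoperimetric inequality, $Y$ is a subsolution of a
parabolic equation in one space variable, and we compare it with a supersolution
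built from a travelling wave. Two classical ideas lie behind this. One is the
comparison of mass concentrations, see \cite{V} and, for Neumann problems,
\cite{Bra}. The other is the characterization of finite speed of propagation for
one-dimensional diffusion equations by integral conditions, see \cite{Pel} and,
in the presence of advection, \cite{Gil}; condition \eqref{S} is of this type.
The argument relies on \eqref{CH} being of second order and gives no information
on the local Cahn--Hilliard equation.

Section \ref{setting} fixes the notation and the assumptions. In Section
\ref{prelim} we construct weak solutions and prove a comparison lemma and the
inequality for $Y$. The main results are stated and proved in Section
\ref{results}. Explicit rates and further consequences are derived in Section
\ref{conseq}.

\section{Mathematical Setting}\label{setting}

Let $\Omega\subset\R^d$, $d\ge1$, be a bounded connected Lipschitz domain. We set
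$H=L^2(\Omega)$, with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$, and
$V=H^1(\Omega)$. The pairing of $V'$ and $V$ is $\langle\cdot,\cdot\rangle$, and
$\overline f$ is the mean of $f$ over $\Omega$. The following assumptions are in
force throughout.
\begin{itemize}
\item[(A1)] $J\in BV_{loc}(\R^d)$, and $g>0$ is a number with
$g\ge|DJ|(\Omega-\Omega)$.
\item[(A2)] $F\in C([-1,1])\cap C^2(-1,1)$ and $F''>0$ in $(-1,1)$.
\item[(A3)] $M\in C([-1,1])$ and $M>0$ in $(-1,1)$.
\item[(A4)] $\|\phi_0\|_{L^\infty(\Omega)}\le1$ and $|\overline{\phi_0}|\le m$,
where $m\in[0,1)$.
\end{itemize}
Assumption (A1) includes $J\in W^{1,1}_{loc}(\R^d)$, and it gives
$\|\nabla(J*f)\|_{L^p(\Omega)}\le g\|f\|_{L^p(\Omega)}$ for $1\le p\le\infty$.
We fix the levels
\[
s_*=\frac{1+3m}4,\qquad \ell=\frac{1+m}2,\qquad\text{so that}\quad m<s_*<\ell<1 .
\]

We need three standard facts; for the first two see \cite[Chapter 3]{AFP}. The
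coarea formula states that, for $z\in V$ and continuous $f\ge0$,
\begin{equation}\label{coarea}
\int_\Omega f(z)|\nabla z|\,dx=\int_\R f(s)\Per(\{z>s\};\Omega)\,ds .
\end{equation}
The relative isoperimetric inequality states that
$\Per(E;\Omega)\ge c_\Omega\min\{|E|,|\Omega\setminus E|\}^{1-1/d}$ for
$E\subset\Omega$ with $0<|E|<|\Omega|$. Put $N=d+1$. Then there is
$\kappa=\kappa(\Omega,m)\in(0,1]$ such that, with $I(a):=N\kappa\,a^{1-1/N}$,
\begin{equation}\label{iso}
\frac{\Per(E;\Omega)}{|\Omega|}\ge I\Big(\frac{|E|}{|\Omega|}\Big)
\qquad\text{whenever}\quad\frac{|E|}{|\Omega|}\le\frac{1+m}{1+s_*}.
\end{equation}
Finally, let $h$ be convex and continuous on $[-1,1]$ and equal to $+\infty$
elsewhere. If $\phi\in H^1(0,T;V')$, $|\phi|\le1$, $w\in L^2(0,T;V)$ and
$w\in\partial h(\phi)$ a.e., then $t\mapsto\int_\Omega h(\phi(t))\,dx$ is
absolutely continuous on $[0,T]$ and
\begin{equation}\label{chain}
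\frac d{dt}\int_\Omega h(\phi)\,dx=\langle\partial_t\phi,w\rangle
\qquad\text{a.e. in }(0,T).
\end{equation}
This is \cite[Lemme 3.3]{Bre} in the Hilbert space $V'$.

\section{Preliminaries}\label{prelim}

\subsection{Weak solutions}
Let $\Phi(s)=\int_0^sM(r)F''(r)\,dr$ for $|s|<1$. Let $b:\R\to[-1,1]$ be the
inverse of $\Phi$, extended by $1$ above and by $-1$ below the range of $\Phi$.
The function $b$ is nondecreasing and uniformly continuous.

\begin{definition}\label{weakdef}
A function $\phi$ is a weak solution to \eqref{CH} if $\phi=b(\xi)$ a.e., where
$\phi\in H^1(0,T;V')$ and $\xi\in L^2(0,T;V)$ for all $T>0$, if
$\phi(0)=\phi_0$, and if
\begin{equation}\label{weak}
\langle\partial_t\phi,v\rangle+(\nabla\xi-M(\phi)\nabla(J*\phi),\nabla v)=0
\qquad\forall v\in V,\quad\text{a.e. in }(0,\infty).
\end{equation}
\end{definition}

A weak solution is weakly continuous with values in $H$. For every $t\ge0$ it
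satisfies $\|\phi(t)\|_{L^\infty(\Omega)}\le1$ and
$\overline{\phi(t)}=\overline{\phi_0}$.

\begin{remark}
If $\Phi$ is unbounded at both endpoints, then $|\phi|<1$ and $\xi=\Phi(\phi)$
a.e. In particular, the solutions of \cite{GGG1,P} are weak solutions in our
sense. If $\Phi(1^-)<\infty$ and $M(1)>0$, then $w=(\xi-\Phi(1^-))^+$ is the
usual multiplier for the constraint $\phi\le1$. If $\Phi(1^-)<\infty$ and
$M(1)=0$, no multiplier appears. Indeed, \eqref{chain} with $h=0$ on $[-1,1]$ and
\eqref{weak} with $v=w$ give $\nabla w=0$, and then $w=0$ because
$\overline\phi<1$. The endpoint $-1$ is analogous.
\end{remark}

Uniqueness will play no role. As our assumptions are weaker than the usual ones,
we include a proof of existence, which combines familiar arguments from
\cite{AL,KNP}.

\begin{proposition}\label{exist}
Problem \eqref{CH} has a weak solution.
\end{proposition}

\begin{proof}
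It suffices to work on $(0,1)$ and to iterate. For large $n$, let $\Phi_n$ equal
$\Phi$ on $[-1+\frac1n,1-\frac1n]$ and be continued affinely, with slope $n$,
outside this interval. Then $\Phi_n$ is bi-Lipschitz. Put
$\mathbf f(u)=M(\hat u)\nabla(J*\hat u)$, where $\hat u$ is the truncation of $u$
to $[-1,1]$. The map $\mathbf f$ is continuous on $L^2(\Omega\times(0,1))$, and
$|\mathbf f(u)|\le g\max M$. For given $u$, the monotone problem
\[
\langle\partial_t\phi,v\rangle+(\nabla\Phi_n(\phi),\nabla v)=(\mathbf f(u),\nabla v)
\quad\forall v\in V,\qquad\phi(0)=\phi_0,
\]
has a unique solution. It is bounded in $L^2(0,1;V)\cap H^1(0,1;V')$
independently of $u$ and depends continuously on $u$ in $L^2$. Schauder's theorem
gives a fixed point $\phi_n$. Set $\xi_n=\Phi_n(\phi_n)$.

On $(-1,1)$ we have $|\Phi_n|\le1+|F'-F'(0)|\max M$, and the right-hand side is
integrable. Thus $\Psi_n(s)=\int_0^s\Phi_n$ is bounded on $[-1,1]$ uniformly in
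$n$. Also $2\Psi_n(s)\ge((|s|-1)^+)^2$. Testing with $\xi_n$ therefore bounds
$\phi_n$ in $L^\infty(0,1;H)\cap H^1(0,1;V')$ and $\nabla\xi_n$ in $L^2$.
Distinguishing $|s|\le\ell$ from $|s|>\ell$, we find
$|\Phi_n(s)|\le C\Phi_n(s)(s-\overline{\phi_0})+C$. Hence
\[
\|\xi_n\|_{L^1(\Omega)}\le C(\xi_n-\overline{\xi_n},\phi_n-\overline{\phi_0})+C
\le C\|\nabla\xi_n\|+C .
\]
Along a subsequence, $\xi_n\rightharpoonup\xi$ in $L^2(0,1;V)$ and
$\phi_n\to\phi$ in $C([0,1];V')$. Since $|\phi_n-b(\xi_n)|\le(1+|\xi_n|)/n$, it
follows that
\[
\int_0^1\big(\xi_n-\xi,\,b(\xi_n)-b(\xi)\big)\,dt\to0 .
\]
As $b$ is continuous and nondecreasing, $b(\xi_n)\to b(\xi)$ a.e. along a further
subsequence. So $\phi_n\to\phi=b(\xi)$ in $L^2$, and \eqref{weak} holds in the
limit.
\end{proof}

\subsection{A comparison lemma}
The next lemma serves for both the lower and the upper bound. It requires no
Lipschitz continuity of the first order terms.

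\begin{lemma}\label{comp}
Let $Q=(x_0,x_1)\times(0,T)$, and let $\Gamma$ be the union of its bottom and its
two lateral sides. Let $\omega\in C([x_0,x_1])$ be positive, $W\in C(\overline Q)$
with $W_x\in L^\infty(Q)$, and $A,f\in L^2(Q)$ with $AW_x\ge0$. Assume that
\[
\omega W_t\le A_x+f\qquad\text{in }\mathcal D'(Q),
\]
and that for each $\eta>0$ there is $C_\eta\ge0$ with $f\le\eta+C_\eta AW_x$ a.e.
Then $W\le\max_\Gamma W$ in $\overline Q$.
\end{lemma}

\begin{proof}
Fix $\eta>0$ and choose $C\ge0$ with $f\le\eta\omega+CAW_x$. The function
$U=W-\max_\Gamma W-\eta(1+t)$ satisfies $U\le-\eta$ on $\Gamma$ and
$\omega U_t\le A_x+CAU_x$. Denote by a superscript $\lambda$ the time average over
$(t,t+\lambda)$. For small $\lambda$, the function $U^\lambda$ is Lipschitz, is
negative on $\Gamma\cap\{t\le T-\lambda\}$, and satisfies
$\omega U^\lambda_t\le A^\lambda_x+C(AU_x)^\lambda$.

Let $p(r)=(r^+)^2e^{Cr}$ and $P(r)=\int_0^rp$. Then $p\in C^1(\R)$ and
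$p'\ge Cp\ge0$. We test with $p(U^\lambda)$ on $(x_0,x_1)\times(0,\tau)$, where
$\tau<T$, and let $\lambda\to0$. This gives
\[
\int_{x_0}^{x_1}\omega P(U(x,\tau))\,dx
\le\int_0^\tau\!\!\int_{x_0}^{x_1}AU_x\big(Cp(U)-p'(U)\big)\,dx\,dt\le0 .
\]
Hence $U\le0$, and we let $\eta\to0$.
\end{proof}

\subsection{A parabolic inequality in the level variable}
For a weak solution $\phi$, $s\in[s_*,1]$ and $t\ge0$, define
\[
a(s,t)=\frac{|\{\phi(t)>s\}|}{|\Omega|},\qquad
Y(s,t)=\frac1{|\Omega|}\int_\Omega(\phi(t)-s)^+dx=\int_s^1a(r,t)\,dr .
\]
Then $0\le Y\le1-s$. Markov's inequality for $1+\phi$ and the conservation of
mass give
\begin{equation}\label{markov}
a(s,t)\le\frac{1+m}{1+s_*}.
\end{equation}

\begin{lemma}\label{level}
The function $Y$ is continuous. Let $q:[s_*,1)\to[g,\infty)$ be any continuous
function and set $\omega=F''/(Mq^2)$. Then
\begin{equation}\label{Yineq}
\omega Y_t\le Y_{ss}-\omega M(2q-g)\,I(a)
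\qquad\text{in }\mathcal D'\big((s_*,1)\times(0,\infty)\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $0\le\zeta\in C_c^\infty(s_1,s_2)$, where $s_*<s_1<s_2<1$. Put
$\chi=\omega\zeta$ and $h(r)=\int\chi(s)(r-s)^+ds$, so that $h''=\chi$ and
$\overline{h(\phi)}=\int\chi Y\,ds$. Let $z$ be the truncation of $\phi$ to
$[s_1,s_2]$. It is a Lipschitz function of $\xi$, so $z\in L^2(0,T;V)$. Moreover
$h'(\phi)=h'(z)$, and $\nabla\xi=M(z)F''(z)\nabla z$ a.e. on $\{s_1<\phi<s_2\}$.
From \eqref{chain}, \eqref{weak} and $|\nabla(J*\phi)|\le g$ we obtain
\[
\frac d{dt}\int_\Omega h(\phi)\,dx
\le-\int_\Omega\chi(z)M(z)\big(F''(z)|\nabla z|^2-g|\nabla z|\big)\,dx .
\]
Young's inequality gives $F''|\nabla z|^2\ge2q|\nabla z|-q^2/F''$, with all
coefficients evaluated at $z$. Since $\chi Mq^2/F''=\zeta$, we get
\[
\frac d{dt}\int_\Omega h(\phi)\,dx
\le-\int_\Omega\big[\chi M(2q-g)\big](z)\,|\nabla z|\,dx+\int_\Omega\zeta(\phi)\,dx .
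\]
To the first term we apply \eqref{coarea} and \eqref{iso}, which is allowed by
\eqref{markov}. For the second we use
$\overline{\zeta(\phi)}=\int\zeta'a\,ds=-\int\zeta'Y_s\,ds$. Dividing by
$|\Omega|$, we arrive at
\[
\frac d{dt}\int\zeta\,\omega Y\,ds
\le-\int\zeta\,\omega M(2q-g)I(a)\,ds-\int\zeta'Y_s\,ds ,
\]
which proves \eqref{Yineq}. Finally, $Y$ is $1$-Lipschitz in $s$, and
$\int\chi Y\,ds$ is continuous on $[0,\infty)$ for each $\chi$ as above. Letting
$\chi$ concentrate at a point shows that $Y$ is continuous.
\end{proof}

\section{Main results}\label{results}

For $t>0$, $s\in(0,1)$ and $k>0$ we define
\begin{equation}\label{Theta}
\begin{split}
\Theta_t^\pm(s)&=\int_\ell^s\frac{M(\pm r)F''(\pm r)}{gM(\pm r)+(1-r)/t}\,dr,\\
\delta_k^\pm(t)&=\inf\{1-\sigma:\ \sigma\in[\ell,1),\ \Theta^\pm_t(\sigma)\le k\}.
\end{split}
\end{equation}
The functions $\delta_k^\pm$ are nondecreasing in $t$. Condition \eqref{S} is
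equivalent to $\Theta^\pm_t(1^-)=+\infty$ for one, and then for all, $t>0$. In
that case $\delta^\pm_k(t)>0$ for all $k,t>0$.

\begin{theorem}\label{main}
Assume {\rm(A1)--(A4)} and let $K=2/\kappa^2$, a constant depending only on
$\Omega$ and $m$. Every weak solution to \eqref{CH} has the following properties.
\begin{itemize}
\item[(i)] For every $t>0$,
\[
-1+\delta_K^-(t)\le\phi(x,t)\le1-\delta_K^+(t)\qquad\text{for a.e. }x\in\Omega .
\]
\item[(ii)] Fix a sign and let $\ell\le\sigma_0<\sigma<1$. If
$\pm\phi_0\le\sigma_0$ and $|F'(\pm\sigma)-F'(\pm\sigma_0)|\ge Kg$, then
$\pm\phi(t)\le\sigma$ a.e. in $\Omega$ for every $t\ge0$.
\end{itemize}
\end{theorem}

Apart from the value of $K$ and a factor $2$, the bound in (i) cannot be improved
for any potential or mobility.

\begin{theorem}\label{sharp}
Let $F$ and $M$ satisfy {\rm(A2)--(A3)}, and let $d\ge1$, $g>0$ and $k=2^{-d-4}$.
Take
\[
\Omega=(-1,1)^d,\qquad J(x)=-\frac{g}{2\cdot4^{d}}\,x_1^2,\qquad
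\phi_0(x)=\operatorname{sign}x_1,\qquad m=0,
\]
so that $|DJ|(\Omega-\Omega)=g$. There are a weak solution $\phi$ and $t_0>0$
such that
\[
1-\esssup_\Omega(\pm\phi(t))\le2\delta_k^\pm(t)\qquad\text{for }0<t\le t_0 .
\]
If the integral in \eqref{S} is finite for one sign, then, with that sign,
$\phi(t)=\pm1$ a.e. on $\{\pm x_1>3/4\}$ for all small $t>0$.
\end{theorem}

Together, the two theorems give the announced criterion.

\begin{corollary}\label{iff}
Let $d\ge1$ and let $F,M$ satisfy {\rm(A2)--(A3)}. Property \eqref{SP} holds for
all $\Omega$, $J$, $\phi_0$ as in Section \ref{setting} and all weak solutions
if and only if \eqref{S} holds. In that case one can take
$\delta=\min\{\delta_K^+(\tau),\delta_K^-(\tau)\}$.
\end{corollary}

\begin{remark}
If $F'(s)\to\pm\infty$ as $s\to\pm1$, Theorem \ref{main}(ii) shows that a
separated datum stays uniformly separated on $[0,\infty)$, whatever the mobility.
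The condition $\nabla F'(\phi_0)\in L^2$, used for this purpose in \cite{P}, is
not needed.
\end{remark}

\begin{remark}
Theorem \ref{main} holds with the same constant if a transport term
$-(\phi\mathbf u,\nabla v)$ is added to \eqref{weak}, where
$\mathbf u\in L^2_{loc}([0,\infty);H^d)$ is orthogonal to all gradients. Mass is
still conserved. In the proof of Lemma \ref{level} the new term vanishes, because
$\phi\nabla h'(\phi)=z\chi(z)\nabla z$ is a gradient. Thus the separation width
is independent of any incompressible velocity field tangent to the boundary.
\end{remark}

\subsection{Proof of Theorem \ref{main}}
The function $-\phi$ solves \eqref{CH} with $F(-s)$ and $M(-s)$ in place of $F(s)$
and $M(s)$, so we only treat the sign $+$. To prove (i), fix $T>0$ and write
$\Theta=\Theta_T^+$. We may assume $\delta_K^+(T)>0$. Then
$\sigma=1-\delta_K^+(T)$ lies in $(\ell,1)$ and $\Theta(\sigma)=K$. We must show
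that $Y(\sigma,T)=0$.

\subsection*{Step 1. A supersolution}
We use Lemma \ref{level} with
\[
q(s)=\frac1\kappa\Big(g+\frac{1-s}{TM(s)}\Big).
\]
By \eqref{Theta} and $\kappa\le1$,
\begin{equation}\label{q}
\kappa\Theta'=\frac{F''}q=\omega Mq,\qquad M(q-g)\ge\frac{1-s}{\kappa T}.
\end{equation}
On $[s_*,1]\times[0,T]$ define
\[
\rho(s,t)=1-\frac tT+\kappa^2\big(\Theta(\sigma)-\Theta(\min\{s,\sigma\})\big),
\qquad Z(s,t)=\int_s^1\rho(r,t)^N\,dr .
\]
The function $\rho$ is Lipschitz, nonnegative and nonincreasing in $s$, and
$I(\rho^N)=N\kappa\rho^{N-1}$. By \eqref{q}, almost everywhere,
\begin{align*}
Z_{ss}&=-N\rho^{N-1}\rho_s\le N\kappa^2\rho^{N-1}\Theta'=\omega Mq\,I(\rho^N),\\
Z_t&=-\frac NT\int_s^1\rho^{N-1}dr\ge-\frac{1-s}{\kappa T}\,I(\rho^N)
\ge-M(q-g)\,I(\rho^N).
\end{align*}
Consequently
\begin{equation}\label{Zineq}
\omega Z_t\ge Z_{ss}-\omega M(2q-g)\,I(\rho^N).
\end{equation}

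\subsection*{Step 2. Comparison}
Fix $s'\in(\sigma,1)$ and consider $W=Y-Z$ on $Q=(s_*,s')\times(0,T)$. We have
$W_s=\rho^N-a$. By \eqref{Yineq} and \eqref{Zineq},
\[
\omega W_t\le W_{ss}+f,\qquad f=\omega M(2q-g)\big(I(\rho^N)-I(a)\big).
\]
The coefficients are continuous and positive on $[s_*,s']$. Hence
$|f|\le C|W_s|^{1-1/N}\le\eta+C_\eta W_s^2$ for every $\eta>0$, and Lemma
\ref{comp} applies with $A=W_s$. We examine the three parts of $\Gamma$.
\begin{itemize}
\item At $t=0$ we have $\rho\ge1$, so $Z\ge1-s\ge Y$.
\item For $s\le\ell$ we have $\Theta(s)\le0$, so $\rho\ge\kappa^2K=2$. Since
$N\ge2$,
\[
Z(s_*,t)\ge4(\ell-s_*)=1-m\ge1-s_*\ge Y(s_*,t).
\]
\item At $s=s'$ we have $W\le Y\le1-s'$.
\end{itemize}
Therefore $W\le1-s'$ in $\overline Q$. Now $\rho(s,T)=0$ for $s\ge\sigma$, so
$Z(\sigma,T)=0$ and $Y(\sigma,T)\le1-s'$. Letting $s'\to1$ proves (i).

\subsection*{Step 3. Separated data}
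For (ii) we take
\[
q=\frac g\kappa,\qquad\rho(s)=\frac{\kappa^2}g\big(F'(\sigma)-F'(s)\big)^+,\qquad
Z(s)=\int_s^1\rho^N\,dr .
\]
Again $Z_{ss}\le\omega Mq\,I(\rho^N)$, and \eqref{Zineq} holds because $Z_t=0$
and $q\ge g$. By assumption, $\rho\ge2$ on $[s_*,\sigma_0]$. This gives
$Y(s,0)\le(\sigma_0-s)^+\le Z(s)$ and, as $\sigma_0\ge\ell$, also
$Y(s_*,t)\le Z(s_*)$. The comparison of Step 2, on an arbitrary time interval,
yields $Y(\sigma,t)\le Z(\sigma)=0$ for all $t\ge0$.\qed

\subsection{Proof of Theorem \ref{sharp}}
We compare the mass of $1-\phi$ to the right of a point with that of a travelling
wave.

\subsection*{Step 1. Reduction to one dimension}
By Proposition \ref{exist} there is a weak solution $\phi(x,t)$ on $(-1,1)$ with
datum $\operatorname{sign}x$ and kernel $-2^{-d-2}gx^2$. Regarded as a function
of $x_1$, it is a weak solution in the cube with kernel $J$, as one sees by
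integrating test functions in $x_2,\dots,x_d$. We prove the assertions with the
sign $+$ for any such solution. Those with the sign $-$ follow by considering
$-\phi(-x,t)$.

Set $\varepsilon=2^{-d-2}=4k$. Since $\overline{\phi(t)}=0$, the drift
$\partial_{x_1}(J*\phi)$ does not depend on $x$ and equals
\[
G(t)=2\varepsilon g\int_{-1}^1y\,\phi(y,t)\,dy .
\]
Let $X(x,t)=\int_x^1(1-\phi(y,t))\,dy$ for $x\in[0,1]$. Both $G$ and $X$ are
continuous, with $G(0)=2\varepsilon g$ and $X(\cdot,0)=0$. Choose $t_0>0$ such that
\begin{equation}\label{t0}
G(t)\ge\varepsilon g,\qquad X(0,t)\le\tfrac18\qquad\text{for }0\le t\le t_0 .
\end{equation}
Testing \eqref{weak} with primitives of functions in $C_c^\infty(0,1)$ gives
\begin{equation}\label{X}
X_t=\xi_x-M(\phi)G .
\end{equation}

\subsection*{Step 2. The travelling wave}
Here $\ell=\frac12$. Fix $T\in(0,t_0]$ and $\sigma\in[\frac12,1)$ with
$\Theta_T^+(\sigma)\le k$. Define the Lipschitz function
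$\psi:[0,1]\times[0,T]\to[\frac12,\sigma]$ by
\[
\Theta_T^+(\psi(x,t))=\min\Big\{\varepsilon\Big(x-\frac14-\frac t{4T}\Big)^+,\
\Theta_T^+(\sigma)\Big\}.
\]
Then $\psi=\frac12$ for $x\le\frac14$, $\psi=\sigma$ for $x\ge\frac34$, and
$\psi_t=-\psi_x/(4T)$. By \eqref{Theta},
\[
\Phi(\psi)_x\le\varepsilon\Big(gM(\psi)+\frac{1-\psi}T\Big).
\]
Set
\[
Z(x,t)=\int_x^1(1-\psi(y,t))\,dy+\frac{(1-\sigma)t}{4T}.
\]
Using $\varepsilon\le\frac14$ and \eqref{t0}, we find
\[
Z_t=\frac{1-\psi}{4T}\ge\Phi(\psi)_x-M(\psi)G .
\]
In view of \eqref{X}, the function $W=X-Z$ satisfies $W_t\le A_x+f$, where
\[
A=\xi-\Phi(\psi),\qquad f=G\,(M(\psi)-M(\phi)),\qquad
W_x=\phi-\psi=b(\xi)-b(\Phi(\psi)).
\]
As $b$ is nondecreasing, $AW_x\ge0$. As $M$ and $b$ are uniformly continuous,
$|W_x|$ and $|A|$ are bounded below on $\{f>\eta\}$ by a positive constant
depending on $\eta$. Since $f$ is bounded, $f\le\eta+C_\eta AW_x$.

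At $t=0$ and at $x=1$ we have $X=0\le Z$. At $x=0$ we have $Z\ge\frac18\ge X$.
Lemma \ref{comp} gives $X\le Z$, and in particular
\[
\int_{3/4}^1(1-\phi(y,T))\,dy\le Z(\tfrac34,T)=\frac{1-\sigma}2 .
\]
Taking the infimum over $\sigma$, we see that the mean of $1-\phi(T)$ over
$(\frac34,1)$ is at most $2\delta_k^+(T)$. This proves the first assertion. If
the integral in \eqref{S} with the sign $+$ is finite, then $\Theta_T^+(1^-)\to0$
as $T\to0$ by dominated convergence. Hence $\delta_k^+(T)=0$ for small $T$, and
the second assertion follows.\qed

\section{Some consequences of the separation estimate}\label{conseq}

\subsection{Explicit rates}

\begin{corollary}\label{nondeg}
Let $M\ge M_0>0$ and $F'(s)\to\pm\infty$ as $s\to\pm1$. Every weak solution
satisfies, for all $t>0$ and $s\in[\ell,1)$,
\begin{equation}\label{Fbound}
\pm F'(\phi(t))\le\pm F'(\pm s)+K\Big(g+\frac{1-s}{M_0t}\Big)
\qquad\text{a.e. in }\Omega .
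\end{equation}
In particular $\|\mu(t)\|_{L^\infty(\Omega)}\le C(1+1/t)$, where $C$ depends on
$\phi_0$ only through $m$. For the logarithmic potential \eqref{log},
\begin{equation}\label{linear}
\|\phi(t)\|_{L^\infty(\Omega)}\le1-c\min\{t,1\},\qquad
c=\frac{1-m}4\exp\Big(-\frac{2K}\theta\Big(g+\frac1{M_0}\Big)\Big).
\end{equation}
\end{corollary}

\begin{proof}
Consider the sign $+$, and choose $\sigma\in(s,1)$ such that $F'(\sigma)$ equals
the right-hand side of \eqref{Fbound}. Then
\[
\Theta_t^+(\sigma)\ge\frac{F'(\sigma)-F'(s)}{g+(1-s)/(M_0t)}=K,
\]
so $\phi(t)\le\sigma$ by Theorem \ref{main}. This is \eqref{Fbound}. The choice
$s=\ell$ gives the bound for $\mu$, as $J*\phi$ is bounded. For \eqref{linear},
use $F'(s)=\frac\theta2\ln\frac{1+s}{1-s}$ and take $1-s=(1-\ell)\min\{t,1\}$.
\end{proof}

The rate in \eqref{linear} is attained in every domain and for every kernel.

\begin{proposition}
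Let $M\equiv1$, let $F$ be given by \eqref{log}, and suppose that $\phi_0=1$ on a
ball $B\subset\Omega$. Then there is $C>0$ such that
\[
ct\le1-\|\phi(t)\|_{L^\infty(\Omega)}\le Ct\qquad\text{for }0<t\le1 .
\]
\end{proposition}

\begin{proof}
Only the upper bound remains to be shown. Let $u=1-\phi$ and $0<t\le1$. By
\eqref{linear}, $u\ge ct$ and $1+\phi\ge ct$. Hence
$|\ln(u/t)|\le C+\ln^+(u/t)$. The same bound holds for $|\ln(1+\phi)|$: this is
clear where $\phi\ge0$, and elsewhere $u>1$, so that $\ln(1/t)\le\ln^+(u/t)$.
Since $\xi=F'(\phi)$, we get
\[
\Big|\xi+\frac\theta2\ln t\Big|=\frac\theta2\Big|\ln(1+\phi)-\ln\frac ut\Big|
\le C\big(1+\sqrt{u/t}\big).
\]
Take $\zeta\in C_c^\infty(B)$, $\zeta\not\equiv0$, and set
$y(t)=\int_\Omega u\zeta^4dx$, so that $y(0)=0$. We have
$\int_\Omega\Delta(\zeta^4)\,dx=0$ and $|\Delta(\zeta^4)|\le C\zeta^2$. Thus
\eqref{weak} yields
\[
y'=-\Big(\xi+\frac\theta2\ln t,\Delta(\zeta^4)\Big)-\big(\nabla(J*\phi),\nabla(\zeta^4)\big)
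\le C+C\sqrt{y/t}.
\]
So $y^*(t)=\max_{[0,t]}y$ satisfies $y^*\le Ct+2C\sqrt{ty^*}$, whence
$y(t)\le C't$. It follows that
$\operatorname{ess\,inf}_Bu(t)\le C't/\int_\Omega\zeta^4dx$.
\end{proof}

\begin{remark}
Let $F$ be given by \eqref{log} and $M(s)=(1-s^2)^\alpha$ with $\alpha\ge0$. Then
\eqref{S} holds exactly when $\alpha\le1$. For $t\le1$, the quantity
$\Theta^\pm_t(1-\delta)$ is comparable to
\[
\ln\frac{1+t\delta^{\alpha-1}}{1+t(1-\ell)^{\alpha-1}}\quad\text{if }\alpha<1,
\qquad\qquad t\ln\frac{1-\ell}\delta\quad\text{if }\alpha=1 .
\]
By Theorems \ref{main} and \ref{sharp}, the optimal width $\delta(t)$ is of order
$t^{1/(1-\alpha)}$ as $t\to0$ if $\alpha<1$. If $\alpha=1$, then $|\ln\delta(t)|$
is of order $1/t$.
\end{remark}

\subsection{Regularity and long-time behavior}

\begin{corollary}
Assume \eqref{S}. For every $\tau>0$ there are $C>0$ and $\gamma\in(0,1)$,
depending on $\phi_0$ only through $m$, such that every weak solution satisfies
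\[
|\phi(x,t)-\phi(x',t')|\le C\big(|x-x'|^\gamma+|t-t'|^{\gamma/2}\big)
\qquad\text{for }x,x'\in\overline\Omega,\quad t,t'\ge\tau .
\]
\end{corollary}

\begin{proof}
By Corollary \ref{iff}, for $t\ge\tau/2$ the coefficient $D=M(\phi)F''(\phi)$
lies between two positive constants. Thus $\phi$ is a bounded weak solution of
the uniformly parabolic equation
$\partial_t\phi=\operatorname{div}(D\nabla\phi-\mathbf f)$, with
$|\mathbf f|\le g\max M$ and zero flux on $\partial\Omega$. This structure is
preserved by a bi-Lipschitz flattening of the boundary followed by an even
reflection. The interior De Giorgi--Nash estimate
\cite[Chapter III, Theorem 10.1]{LSU} therefore applies up to the boundary.
\end{proof}

\begin{remark}
In \cite[Section 5]{P}, condition \eqref{old} enters only through \eqref{SP}. By
Corollary \ref{iff}, it can be deleted from the results proved there, the other
hypotheses being kept. These include the $H^2$ estimate and, for analytic $F$,
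the convergence of each solution to a single equilibrium.
\end{remark}

\end{document}
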